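\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,mathtools,geometry,hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{openproblem}{Open Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ftwo}{\mathbb{F}_2}
\newcommand{\V}{\mathbb{V}}
\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\codim}{codim}

\title{Blocks and the Linearity of Quadratic APN Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beierle, Leander and Perrin showed that every quadratic APN function in dimension $n+1$ with the maximum linearity $2^n$ comes from a so-called 0-extendable APN function in dimension $n$. They characterized those functions and asked whether a known infinite family contains one in odd dimension $n>5$. Beierle and Carlet excluded the Gold functions and the switched cube functions. We exclude the other families, including the recent trivariate ones, in every odd dimension $n>5$. We further show that all these families miss maximum linearity by an exponential factor: for an absolute constant $\varepsilon>0$, every quadratic APN extension of one of their members has linearity at most $2^{(1-\varepsilon)n+3}$. Both results follow from general obstructions that depend only on certain subspaces, which we call blocks. In particular, the number of components of a Gold function that must be changed to make it 0-extendable is at least linear in $n$. The main tool for the exponential bound is a linear relation of bounded length for the ortho-derivatives of all Gold functions, which we obtain from an elliptic curve.
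\end{abstract}

\section{Introduction}
Let $n\geq 3$ and let $G\colon\ftwo^n\to\ftwo^n$ be a quadratic APN function. Up to EA-equivalence, a quadratic function in dimension $n+1$ that has $G$ as a restriction is of the form
\begin{equation}\label{eq:T}
T\colon \ftwo^n\times\ftwo\to\ftwo^n\times\ftwo,\qquad
\begin{pmatrix}x\\y\end{pmatrix}\mapsto
\begin{pmatrix}G(x)\\r(x)\end{pmatrix}+\begin{pmatrix}L(x)\\ \ell(x)\end{pmatrix}\cdot y,
\end{equation}
where $r$ has algebraic degree at most 2 and $L,\ell$ are linear. If $T$ is APN, we call it a \emph{quadratic APN extension} of $G$. Its linearity $\Lin(T)$ is then at most $2^n$. If there is such an extension with $r=0$, the function $G$ is called \emph{0-extendable}. Only odd $n$ are of interest here, because $T$ is almost bent when $n$ is even.

Beierle, Leander and Perrin~\cite{BLP} proved that the extensions with $r=0$ account for all quadratic APN functions with maximum linearity. Their main theorem characterizes 0-extendability by a linear system built from the ortho-derivative of $G$. Solving it by computer, they found that exactly four EA-equivalence classes are 0-extendable for $n=7$. They asked whether any member of a known infinite family is 0-extendable in odd dimension $n>5$ \cite[Open Problem~5]{BLP}. Beierle and Carlet~\cite{BC} gave a negative answer for the Gold functions and for the functions obtained from $x^3$ by adding a quadratic Boolean function.

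In Section~\ref{sec:blocks}, we extend the necessary condition of~\cite{BLP} to arbitrary $r$ and to linearities below the maximum. We then show that it can be tested on \emph{blocks}, which are subspaces on which the ortho-derivative agrees with that of another APN function. As a first consequence, if the domain of a quadratic function is partitioned by blocks of dimension $m<n$, no function obtained from it by changing at most $(m-3)/2$ components is 0-extendable (Theorem~\ref{thm:spread}).

Section~\ref{sec:gap} contains our main result (Theorem~\ref{thm:gap}). Suppose that $G$ differs in at most $t$ components from a function that has a block of Gold type of dimension $m$. One block is enough, and $m=n$ is allowed. Then \emph{every} quadratic APN extension $T$ of $G$ satisfies
\[ \Lin(T)\leq 2^{\,n+2+t/2-\delta m}, \]
where $\delta>0$ is an absolute constant. For comparison, the results of~\cite{BC} concern only $r=0$ and the single value $\Lin(T)=2^n$, with $t=0$ for general Gold functions and $t\leq1$ for $x^3$. We do not compute $\delta$, and our proof is not designed to make it large. For many functions we also get an explicit bound, for instance $\Lin(T)\leq 2^{5n/6+1}$ for all Gold functions with $3\mid n$.

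In Section~\ref{sec:families}, we list the known infinite families in odd dimension and determine blocks for them. It follows that none of their members is 0-extendable for $n>5$, which answers the question of~\cite{BLP}, and that all of them satisfy an exponential bound (Theorem~\ref{thm:families}). We do not decide whether quadratic APN functions with maximum linearity exist at all in dimension ten or higher. This and two other questions are stated at the end.

\subsection{Related Work}
Quadratic APN functions with maximum linearity are known in dimensions six~\cite{EP} and eight~\cite{BL}, but in no higher dimension. The classification in~\cite{BLP} relies on the list of the 488 quadratic 7-bit APN functions due to Kalgin and Idrisova~\cite{KI}. It was also checked in~\cite[Sec.~5.1]{BLP} that none of the 60 quadratic 9-bit APN functions known at that time is 0-extendable.

The work closest to ours is~\cite{BC}, whose proofs compare coefficients of univariate polynomials. From \cite[Lemma~3]{BC} we take the observation that switching, in the sense of~\cite{EP}, leaves part of the ortho-derivative unchanged. We also use its two main theorems for the first two families in Theorem~\ref{thm:families}.

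B\'en\'eteau, Goluboff, K\"olsch and Vaghasiya~\cite{BGKV} restrict the Walsh spectra of quadratic APN functions by means of the partition formed by the radicals of the components. Beierle and K\"olsch~\cite{BK} bound the linearity of arbitrary APN functions. Neither work lowers the bound $2^n$ for quadratic functions in even dimension $n+1$.

\section{Notation and Preliminaries}
Every $\ftwo$-vector space is finite and carries a non-degenerate symmetric bilinear form $\langle\cdot,\cdot\rangle$. On a field, this form is $\Tr(xy)$, where $\Tr$ is the absolute trace. We write $\Tr^n_m$ for the trace from $\F_{2^n}$ to $\F_{2^m}$ and $\wt$ for the binary weight of an integer. By \emph{quadratic} we mean of algebraic degree at most 2. Throughout, $\V$ is a space of odd dimension $n\geq3$. A \emph{spread} of $\V$ is a set of subspaces of equal dimension such that each non-zero vector lies in exactly one of them. For background, see~\cite{CarletBook}.

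For a quadratic function $F$, the mapping $B_F(a,x)\coloneqq F(a+x)+F(a)+F(x)+F(0)$ is bilinear and alternating. The \emph{radical} of the component $\langle c,F\rangle$ is
\[ \Rad_F(c)\coloneqq\{a\mid \langle c,B_F(a,x)\rangle=0\text{ for all }x\}. \]
Its codimension is an even number $2h$. If $F$ has $N$ input bits, the non-zero Walsh coefficients of this component are $\pm2^{N-h}$, and the component is \emph{bent} if $h=0$. The \emph{linearity} $\Lin(F)$ is the maximum of $2^{N-h}$ over all $c\neq0$.

A quadratic function $G$ from a space to itself is \emph{APN} if $B_G(a,\cdot)$ has kernel $\{0,a\}$ for all $a\neq0$. The image of $B_G(a,\cdot)$ is then orthogonal to exactly one non-zero vector $\pi_G(a)$. With $\pi_G(0)=0$, this defines the \emph{ortho-derivative}~\cite{CCP}. Thus, for non-zero $a$ and $c$,
\begin{equation}\label{eq:rad}
a\in\Rad_G(c)\iff c=\pi_G(a).
\end{equation}
In odd dimension, $\dim\Rad_G(c)=1$ for all $c\neq0$, see~\cite{CCZ}. For $q=2^s$ with $\gcd(s,m)=1$, the \emph{Gold function} $z\mapsto z^{q+1}$ on $\F_{2^m}$ is APN, and its ortho-derivative is $z^{-(q+1)}$ for $z\neq0$.

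\begin{definition}
Let $G\colon\V\to\V$ be a quadratic APN function. A subspace $U\subseteq\V$ is \emph{admissible} for $G$ if there is a linear mapping $L\colon\V\to\V$ such that $\langle\pi_G(a),L(a)\rangle=1$ for all $a\in U\setminus\{0\}$.
\end{definition}

\begin{theorem}[{\cite[Theorem~1]{BLP}, see also \cite[Proposition~2]{BC}}]\label{thm:BLP}
A quadratic APN function $G\colon\V\to\V$ is 0-extendable if and only if some linear hyperplane is admissible for $G$.
\end{theorem}

We need two classical bounds. \emph{Nyberg's bound}~\cite{Nyberg} states that a function $\ftwo^N\to\ftwo^k$ all of whose non-zero components are bent has $k\leq N/2$. For \emph{Weil's bound} (see~\cite{MM}), let $f\in\F_{2^m}(X)$ be non-constant, and suppose that its poles on the projective line over $\overline{\F}_2$ have odd orders $d_1,\dots,d_k$. Then
\[ \Big|\sum_{z}(-1)^{\Tr(f(z))}\Big|\leq\Big(\sum_{i=1}^k(d_i+1)-2\Big)2^{m/2}, \]
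where $z$ runs through the points of $\F_{2^m}\cup\{\infty\}$ that are not poles.

\section{Admissible Subspaces and Blocks}\label{sec:blocks}
We first show that an extension with high linearity gives a large admissible subspace, whatever the function $r$ is.

\begin{proposition}\label{prop:admissible}
Let $T$ be a quadratic APN extension of a quadratic APN function $G\colon\V\to\V$. If $\Lin(T)=2^{n+1-h}>2^{(n+3)/2}$, then $G$ has an admissible subspace of codimension at most $2h$.
\end{proposition}
\begin{proof}
Write $T$ as in~\eqref{eq:T}, so that
\begin{equation}\label{eq:BT}
B_T\big((a,0),(x,y)\big)=\big(B_G(a,x)+yL(a),\ B_r(a,x)+y\ell(a)\big).
\end{equation}
Choose $(c,\eta)\neq0$ such that $R=\Rad_T(c,\eta)$ has codimension $2h$. By assumption, $\dim R>2$. The space $U=\{a\in\V\mid(a,0)\in R\}$ has codimension at most $2h$ and dimension at least 2. If $\eta=0$, then $U\subseteq\Rad_G(c)$, which has dimension 1. Hence $\eta=1$.

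Let $a\in U\setminus\{0\}$. By~\eqref{eq:rad}, we have $\pi_T(a,0)=(c,1)$. The non-zero vector $(\pi_G(a),0)$ is different from this one, so it is not orthogonal to all the vectors~\eqref{eq:BT}. Its product with~\eqref{eq:BT} is $y\langle\pi_G(a),L(a)\rangle$. Therefore $\langle\pi_G(a),L(a)\rangle=1$.
\end{proof}

Our task is thus to bound the dimension of admissible subspaces. We do so by comparing $G$ with a more structured function $H$, which need not be APN.

\begin{definition}
For quadratic functions $G,H\colon\V\to\V$, let $W(G,H)$ be the span of the values of $B_G+B_H$. The \emph{switching distance} of $G$ and $H$ is $d(G,H)\coloneqq\dim W(G,H)$.
\end{definition}

If $G+H$ takes its values in a subspace of dimension $t$, then $d(G,H)\leq t$. This is what we mean by changing $t$ components.

\begin{definition}[Block]
Let $H\colon\V\to\V$ be quadratic, and let $F$ be a quadratic APN function on a space $\K$ of odd dimension $m\geq3$. An \emph{$F$-block} of $H$ is a pair $(\iota,\kappa)$ of injective linear mappings $\K\to\V$ such that
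\[ \iota(z)\in\Rad_H\big(\kappa(\pi_F(z))\big)\qquad\text{for all }z\in\K. \]
Its \emph{support} is $\iota(\K)$ and its \emph{dimension} is $m$. It is a \emph{Gold block} if $F$ is a Gold function.
\end{definition}

If $H$ is APN, the condition reads $\pi_H\circ\iota=\kappa\circ\pi_F$.

\begin{lemma}\label{lem:transfer}
Let $U$ be admissible for a quadratic APN function $G\colon\V\to\V$, and let $(\iota,\kappa)$ be an $F$-block of a quadratic function $H\colon\V\to\V$. Put
\[ U'\coloneqq\iota^{-1}(U),\qquad C\coloneqq\kappa^{-1}\big(W(G,H)^\perp\big), \]
so that $\codim U'\leq\codim U$ and $\codim C\leq d(G,H)$.
\begin{enumerate}
\item There is a linear mapping $L'\colon\K\to\K$ such that $\langle\pi_F(z),L'(z)\rangle=1$ for all non-zero $z\in U'$ with $\pi_F(z)\in C$.
\item If $U$ contains the support of the block, then $\dim C\leq(m+1)/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L$ be as in the definition of admissibility, and put $L'=\kappa^\top\circ L\circ\iota$, where $\kappa^\top$ is the adjoint of $\kappa$. Let $z\in U'\setminus\{0\}$ with $\pi_F(z)\in C$. The vector $c=\kappa(\pi_F(z))$ is non-zero and orthogonal to $W(G,H)$, so $\iota(z)\in\Rad_H(c)=\Rad_G(c)$. By~\eqref{eq:rad}, $c=\pi_G(\iota(z))$. Hence $\langle\pi_F(z),L'(z)\rangle=\langle c,L(\iota(z))\rangle=1$.

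For the second statement, we have $U'=\K$. Consider $\widetilde F(z,y)=F(z)+yL'(z)$ on the space $\K\times\ftwo$ of even dimension $m+1$. Suppose that $\langle c,\widetilde F\rangle$ is not bent for some $c\in C\setminus\{0\}$. Its radical then has dimension at least 2, so it contains a vector $(z,0)\neq0$. This means that $c=\pi_F(z)$ and $\langle c,L'(z)\rangle=0$, contradicting the first statement. So all components indexed by $C\setminus\{0\}$ are bent, and Nyberg's bound applies.
\end{proof}

\begin{corollary}
If a 0-extendable function has an $F$-block, then $F$ is 0-extendable.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:transfer}(1) with $H=G$ and with an admissible hyperplane $U$. Then $C=\K$, and $U'$ contains a hyperplane of $\K$, which is admissible for $F$.
\end{proof}

The classification in~\cite{BLP} therefore has consequences in all dimensions: 484 of the 488 quadratic 7-bit APN functions cannot occur as a block of any 0-extendable function.

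\subsection{Spreads of Blocks}
If there are enough blocks, their type does not matter.

\begin{theorem}\label{thm:spread}
Let $H\colon\V\to\V$ be a quadratic function with blocks of dimension $m<n$ whose supports form a spread of $\V$. Then no quadratic APN function $G$ with $d(G,H)\leq(m-3)/2$ is 0-extendable.
\end{theorem}
\begin{proof}
Suppose that a hyperplane $U$ is admissible for $G$. The spread has $N=(2^n-1)/(2^m-1)$ elements, and $N$ is odd and larger than 1. If none of them were contained in $U$, counting the vectors outside $U$ would give $2^{n-1}=N2^{m-1}$, which is impossible. So $U$ contains the support of a block. Lemma~\ref{lem:transfer}(2) gives $m-d(G,H)\leq(m+1)/2$, i.e., $d(G,H)\geq(m-1)/2$.
\end{proof}

The simplest source of blocks is the following symmetry, which the semiquadratic maps of~\cite{GK} have by construction. Let $m\geq3$ divide $n$. We call a quadratic function $H\colon\F_{2^n}\to\F_{2^n}$ \emph{homogeneous over $\F_{2^m}$} if there is a $q=2^s$ with $\gcd(s,m)=1$ such that
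\[ H(zx)=z^{q+1}H(x)\qquad\text{for all }z\in\F_{2^m},\ x\in\F_{2^n}. \]

\begin{lemma}\label{lem:homogeneous}
Let $H$ be homogeneous over $\F_{2^m}$. For every $b\in\F_{2^n}^*$, it has a Gold block of dimension $m$ with $\iota(z)=zb$. The supports of these blocks form a spread.
\end{lemma}
\begin{proof}
As $B_H(b,b)=0$, the mapping $B_H(b,\cdot)$ is not surjective. So there is a $c\neq0$ with $b\in\Rad_H(c)$. Put $\kappa(w)=wc$. For $z\in\F_{2^m}^*$ and all $x$, we have
\[ \Tr\big(z^{-(q+1)}c\,B_H(zb,x)\big)=\Tr\big(c\,B_H(b,x/z)\big)=0. \]
The supports are the one-dimensional $\F_{2^m}$-subspaces of $\F_{2^n}$.
\end{proof}

\section{An Exponential Bound on the Linearity}\label{sec:gap}
In this section, $\K=\F_{2^m}$ with $m\geq3$ odd, and $q=2^s$ with $\gcd(s,m)=1$. Theorem~\ref{thm:spread} needs a whole block inside the admissible subspace. We now show that, for a Gold block, a bounded number of points is enough.

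\subsection{A Relation of Bounded Length}
We call $A\subseteq\K^*$ an \emph{odd relation} if $|A|$ is odd and
\[ \sum_{a\in A}a^{2^j-(q+1)}=0\qquad\text{for all }0\leq j<m. \]
If $A$ is an odd relation, so is $zA$ for every $z\in\K^*$. Writing a linear mapping $L'$ on $\K$ as a linearized polynomial, we see that $\sum_{a\in A}\Tr(a^{-(q+1)}L'(a))=0$. Since $|A|$ is odd, it follows that
\begin{equation}\label{eq:zero}
\Tr\big(a^{-(q+1)}L'(a)\big)=0\qquad\text{for at least one }a\in A.
\end{equation}
The set $\K^*$ is an odd relation, because $q+1\not\equiv2^j\pmod{2^m-1}$ for all $j$.

\begin{proposition}\label{prop:relation}
There is an absolute constant $M\geq127$ such that, for all $m$ and $q$ as above, there is an odd relation with at most $M$ elements.
\end{proposition}

For $q=1$ there is no odd relation, as the choice $j=1$ shows. So the proof has to separate $z\mapsto z^q$ from the identity by equations that depend neither on $m$ nor on $q$. This is the purpose of the elliptic curve below.

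\begin{proof}
For $m\leq7$, take $A=\K^*$. Let now $m\geq9$. Let $E$ be the elliptic curve $y^2+y=x^3+x+1$ over $\ftwo$, with point at infinity $O$. We have $E(\ftwo)=\{O\}$. We regard $x$ and $y$ as morphisms $E\to\mathbb{P}^1$. They take the value $\infty$ only at $O$, and together they separate the points of $E$. All varieties are taken over $\overline{\F}_2$.

\paragraph{Step 1: A polynomial that is independent of $m$ and $q$.}
For $(u,v)\in\mathbb{A}^2$, let $D_{u,v}\subseteq\mathbb{P}^1\times\mathbb{P}^1$ be the set of pairs $((X_1:Z_1),(X_2:Z_2))$ with
\[ uX_1X_2+v(X_1+Z_1)(X_2+Z_2)+Z_1Z_2=0. \]
For $u=v=1$, the equation is $X_1Z_2+X_2Z_1=0$, so $D_{1,1}$ is the diagonal. Let $\mathcal{Z}\subseteq E^4\times\mathbb{A}^8$ consist of all $(P_1,P_2,P_1',P_2';u_1,v_1,\dots,u_4,v_4)$ such that
\begin{equation}\label{eq:inverse}
x(P_2'-P_1')=1/x(P_2-P_1)\quad\text{in }\mathbb{P}^1
\end{equation}
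and
\begin{align*}
(x(P_1),x(P_2))&\in D_{u_1,v_1},& (y(P_1),y(P_2))&\in D_{u_2,v_2},\\
(x(P_1'),x(P_2'))&\in D_{u_3,v_3},& (y(P_1'),y(P_2'))&\in D_{u_4,v_4}.
\end{align*}
This set is Zariski closed and defined over $\ftwo$. Since $E^4$ is projective, the image $\mathcal{X}$ of $\mathcal{Z}$ in $\mathbb{A}^8$ is closed \cite[Theorem~II.4.9]{Hartshorne}, and it is stable under the Galois group.

The point $\mathbf{1}=(1,\dots,1)$ is not in $\mathcal{X}$. Indeed, a point of $\mathcal{Z}$ above it would have $P_1=P_2$ and $P_1'=P_2'$, and~\eqref{eq:inverse} would read $\infty=0$. Hence some polynomial vanishes on $\mathcal{X}$ and takes the value 1 at $\mathbf{1}$. The product of its Galois conjugates is a polynomial
\[ \Phi\in\ftwo[u_1,v_1,\dots,u_4,v_4]\qquad\text{with }\Phi|_{\mathcal{X}}=0\text{ and }\Phi(\mathbf{1})=1. \]
In particular, the number of monomials of $\Phi$ is odd. Let $M$ be the maximum of this number and 127.

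\paragraph{Step 2: Two points over $\K$.}
Let $g(X)=X^3+X+1$. By Weil's bound, the sums of $(-1)^{\Tr(f(\xi))}$ over $\xi\in\K^*$ are bounded in absolute value by $2\cdot2^{m/2}+1$ for $f=g(X)$ and $f=g(1/X)$, and by $6\cdot2^{m/2}$ for $f=g(X)+g(1/X)$. So the number of $\xi\in\K^*$ with $\Tr(g(\xi))=\Tr(g(1/\xi))=0$ is at least
\[ \tfrac14\big(2^m-3-10\cdot2^{m/2}\big)>7. \]
Choose such a $\xi$ outside $\F_8$. There are $Q,Q'\in E(\K)$ with $x(Q)=\xi$ and $x(Q')=1/\xi$.

Let $\phi$ be the automorphism of the group $E(\K)$ that raises the coordinates to the power $q$. As $\gcd(s,m)=1$, the endomorphism $P\mapsto\phi(P)-P$ (Lang's map) has kernel $E(\ftwo)=\{O\}$ on $E(\K)$, so it is bijective. Take $P,P'\in E(\K)$ with $\phi(P)-P=Q$ and $\phi(P')-P'=Q'$, and put
\[ (\zeta_1,\zeta_2,\zeta_3,\zeta_4)\coloneqq\big(x(P),y(P),x(P'),y(P')\big)\in\K^4. \]
No $\zeta_i$ lies in $\ftwo$. Otherwise $P$ or $P'$, and hence $Q$ or $Q'$, would be defined over $\F_4$ or $\F_8$. Since $\K\cap\F_4=\ftwo$, this contradicts $\xi\notin\F_8$.

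\paragraph{Step 3: The relation.}
Fix $j$, let $e=2^j-(q+1)$, and put $u_i=\zeta_i^{e}$ and $v_i=(\zeta_i+1)^{e}$. Then
\[ u_i\zeta_i\zeta_i^q+v_i(\zeta_i+1)(\zeta_i^q+1)+1=\zeta_i^{2^j}+(\zeta_i+1)^{2^j}+1=0, \]
i.e., $(\zeta_i,\zeta_i^q)\in D_{u_i,v_i}$. Therefore $(P,\phi(P),P',\phi(P');u_1,v_1,\dots,u_4,v_4)\in\mathcal{Z}$, and $\Phi(u_1,\dots,v_4)=0$.

Let $a_1,\dots,a_k\in\K^*$ be the values of the monomials of $\Phi$ at $(\zeta_1,\zeta_1+1,\dots,\zeta_4,\zeta_4+1)$. They do not depend on $j$, and we have just shown that $a_1^e+\dots+a_k^e=0$. The number $k\leq M$ is odd. Deleting pairs of equal elements from this list leaves an odd relation.
\end{proof}

\subsection{Moving the Relation Into a Subspace}
The next lemma allows us to rescale an odd relation so that Lemma~\ref{lem:transfer} applies to all its elements. The estimate in the proof is Carlet's argument for the second-order nonlinearity of the inverse function~\cite{Carlet08}.

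\begin{lemma}\label{lem:move}
Let $U_1,C_1\subseteq\K$ be subspaces with $\codim U_1+\codim C_1\leq m/4-2$. Then there is a non-zero $z\in U_1$ with $z^{-(q+1)}\in C_1$.
\end{lemma}
\begin{proof}
With the convention $0^{-1}=0$, let $\Sigma(\alpha,\gamma)=\sum_{y\in\K}(-1)^{\Tr(\alpha y^{-1}+\gamma y^{q+1})}$. We have $\Sigma(0,0)=2^m$, and $\Sigma(0,\gamma)=0$ for $\gamma\neq0$ because $y^{q+1}$ permutes $\K$. Let $\alpha\neq0$. The derivatives of $\Tr(\gamma y^{q+1})$ are affine, so there are elements $\gamma_b\in\K$ such that
\[ \Sigma(\alpha,\gamma)^2\leq2^m+\sum_{b\neq0}\Big|\sum_{y\in\K}(-1)^{\Tr(\alpha y^{-1}+\alpha(y+b)^{-1}+\gamma_by)}\Big|. \]
The rational function in the inner sum has two or three poles, all simple. By Weil's bound, the inner sum is at most $4\cdot2^{m/2}+2\leq5\cdot2^{m/2}$ in absolute value. Hence $|\Sigma(\alpha,\gamma)|\leq3\cdot2^{3m/4}$.

The number of $y\in\K$ with $y^{-1}\in U_1$ and $y^{q+1}\in C_1$ is the average of $\Sigma$ over $U_1^\perp\times C_1^\perp$. It is therefore at least $2^{m-(m/4-2)}-3\cdot2^{3m/4}=2^{3m/4}>1$. Take $z=y^{-1}$ for a non-zero solution $y$.
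\end{proof}

\begin{theorem}\label{thm:gap}
Let $M$ be the constant of Proposition~\ref{prop:relation}. Let $G$ be a quadratic APN function in odd dimension $n\geq3$, and let $T$ be any quadratic APN extension of $G$.
\begin{enumerate}
\item If $d(G,H)\leq t$ for a quadratic function $H$ that has a Gold block of dimension $m$, then
\[ \log_2\Lin(T)\leq n+2+\frac t2-\frac{m}{8M}. \]
\item If $G$ is homogeneous over $\F_{2^m}$, then
\[ \log_2\Lin(T)\leq n+1-\frac{n}{2\min(m,M)}. \]
\end{enumerate}
\end{theorem}
\begin{proof}
Both right-hand sides are at least $5n/6+1>(n+3)/2$. So we may assume that $\Lin(T)=2^{n+1-h}>2^{(n+3)/2}$. By Proposition~\ref{prop:admissible}, there is an admissible subspace $U$ of codimension at most $2h$. Let $A\subseteq\K^*$ be an odd relation with $|A|\leq M$ for the relevant exponent $q$.

For the first statement, let $U',C,L'$ be as in Lemma~\ref{lem:transfer}, and put
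\[ U_1=\bigcap_{a\in A}a^{-1}U',\qquad C_1=\bigcap_{a\in A}a^{q+1}C. \]
Their codimensions add up to at most $M(2h+t)$. Suppose that $M(2h+t)\leq m/4-2$, and take $z$ from Lemma~\ref{lem:move}. Every $w\in zA$ satisfies $w\in U'$ and $w^{-(q+1)}\in C$, so $\Tr(w^{-(q+1)}L'(w))=1$. This contradicts~\eqref{eq:zero} for the odd relation $zA$. Hence $h>m/(8M)-1-t/2$.

For the second statement, note that the span of $A$ has dimension at most $\min(m,M)$. So the subspace $\{b\in\F_{2^n}\mid Ab\subseteq U\}$ has codimension at most $2h\min(m,M)$. Suppose that it contains some $b\neq0$. Apply Lemma~\ref{lem:transfer}(1) with $H=G$ to the block with $\iota(z)=zb$ from Lemma~\ref{lem:homogeneous}. Then $A\subseteq U'$ and $C=\K$, which again contradicts~\eqref{eq:zero}. Hence $2h\min(m,M)\geq n$.
\end{proof}

A Gold function is a Gold block of itself, with $\iota$ and $\kappa$ the identity. Taking $m=n$ and $\Lin(T)=2^n$ in the first statement, we obtain the following.

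\begin{corollary}
Let $G$ be a quadratic APN function in odd dimension $n$ that has a quadratic APN extension with maximum linearity, for instance a 0-extendable function. Then $d(G,H)\geq n/(4M)-4$ for every Gold function $H$ on $\F_{2^n}$.
\end{corollary}

\section{The Known Infinite Families}\label{sec:families}
We consider the APN functions of the following forms in odd dimension $n>5$. Here $q=2^s$, and we recall only those conditions on the parameters that we use.
\begin{itemize}
\item[(F1)] The Gold functions $x^{q+1}$ with $\gcd(s,n)=1$.
\item[(F2)] $x^3+a^{-1}\Tr(a^3x^9)$ with $a\neq0$, see~\cite{BCL09}.
\item[(F3)] $x^3+a^{-1}\Tr^n_3(a^3x^9+a^6x^{18})$ and $x^3+a^{-1}\Tr^n_3(a^6x^{18}+a^{12}x^{36})$ with $3\mid n$ and $a\neq0$, see~\cite{BCL09b}.
\item[(F4)] For $n=3k$ with $\gcd(k,3)=\gcd(s,n)=1$, the binomials $x^{q+1}+u^{2^k-1}x^{2^{ik}+2^{(3-i)k+s}}$ with $i=sk\bmod3$, see~\cite{BCL08}, and the quadrinomials
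\[ ux^{q+1}+u^{2^k}x^{2^{2k}+2^{k+s}}+vx^{2^{2k}+1}+wu^{2^k+1}x^{2^{k+s}+q} \]
with $3\mid k+s$, see~\cite{BBMM}.
\item[(F5)] The (generalized) isotopic shifts $xL_1(x)^q+x^qL_2(x)$, where $L_1,L_2$ are linear over a subfield $\F_{2^m}$ with $1<m<n$ and $\gcd(s,m)=1$, see~\cite{BCCCV20,BCCCV21}.
\item[(F6)] The trivariate functions on $\F_{2^m}^3$ from~\cite{GK}, which include those of~\cite{LK,BS}. Their coordinates are $\F_{2^m}$-linear combinations of the monomials $x_i^qx_j$, and $\gcd(s,m)=1$.
\item[(F7)] For $n=3m$ and $\gcd(s,m)=1$, the functions
\[ (x+S(x))^{2^m+1}+vx^{2^m+1},\qquad S(x)=x^{2^{m+s}}+\mu x^{2^s}, \]
where $v\in\F_{2^m}^*$, $\mu^{2^{2m}+2^m+1}\neq1$, and $x+S(x)$ permutes $\F_{2^n}$, see~\cite{LZLQ}.
\end{itemize}

\begin{remark}
These are all the infinite families of quadratic APN functions in odd dimension that we know of. We have not examined the two switching constructions in the very recent preprint~\cite{SQL}. We make no claim about them beyond what Theorems~\ref{thm:spread} and~\ref{thm:gap} say about switching in general.
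\end{remark}

In (F4), every exponent of $x$ is congruent to $q+1$ modulo 7, so these functions are homogeneous over $\F_8$. The functions in (F5) and (F6) are homogeneous over $\F_{2^m}$, where we identify $\F_{2^m}^3$ with $\F_{2^{3m}}$ as $\F_{2^m}$-vector spaces. Two cases need separate arguments, namely (F7), and (F3) in dimension 15.

\subsection{The Family of Li, Zhou, Li and Qu}
The functions in (F7) are not homogeneous in general. They nevertheless have a spread of Gold blocks, which we find by starting from the components.

\begin{proposition}\label{prop:LZLQ}
Every function $G$ in \textup{(F7)} has Gold blocks of dimension $m$ whose supports form a spread.
\end{proposition}
\begin{proof}
Let $\K=\F_{2^m}$ and regard $\V=\F_{2^{3m}}$ as a $\K$-vector space. The mapping $S$ satisfies $S(zx)=z^qS(x)$ for $z\in\K$, and it is bijective by the condition on $\mu$.

We claim that $S$ has no invariant $\K$-subspace other than $0$ and $\V$. Otherwise, $S$ acts on a subspace or a quotient of $\K$-dimension 1, as $z\mapsto\gamma z^q$ with $\gamma\neq0$. Since $\gcd(q-1,2^m-1)=1$, the mapping $z\mapsto z+\gamma z^q$ is not bijective on $\K$. This contradicts the fact that $x+S(x)$ is a permutation.

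For a $\K$-linear form $\lambda$ on $\V$, define the $\K$-linear form $S^*\lambda$ by $\lambda(S(x))=(S^*\lambda)(x)^q$. Then $S^*$ is a semilinear bijection of the dual space. It has no non-zero proper invariant subspace either, since the common kernel of such a subspace would be invariant under $S$. For additive mappings $f,g\colon\V\to\K$, we write $(f\wedge g)(x,y)=f(x)g(y)+f(y)g(x)$.

Fix $c\in\V\setminus\{0\}$ and consider the alternating $\K$-bilinear form $\omega(x,y)=\Tr^n_m\big(c(x^{2^m}y+xy^{2^m})\big)$. We have
\[ \Tr^n_m\big(cB_G(x,y)\big)=\omega\big(x+S(x),y+S(y)\big)+v\,\omega(x,y). \]
As $\Rad_G(c)\neq\V$, the form $\omega$ is non-zero, so it has rank 2. Let $\Lambda$ be the two-dimensional space of linear forms that vanish on its radical. The dual space has dimension 3, so there is a non-zero $\alpha_0\in\Lambda$ with $\alpha_1\coloneqq S^*\alpha_0\in\Lambda$. Put $\alpha_2\coloneqq S^*\alpha_1$. The forms $\alpha_0,\alpha_1,\alpha_2$ are linearly independent, because otherwise they would span a proper invariant subspace of $S^*$. After multiplying $c$ by an element of $\K^*$, we thus have $\omega=\alpha_0\wedge\alpha_1$ and
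\begin{align*}
\Tr^n_m(cB_G)&=(\alpha_0+\alpha_1^q)\wedge(\alpha_1+\alpha_2^q)+v\,\alpha_0\wedge\alpha_1\\
&=(\alpha_0+\alpha_1^q)\wedge\big((1+v)\alpha_1+\alpha_2^q\big)+v\,\alpha_1\wedge\alpha_1^q.
\end{align*}
For $z\in\K$, let $\iota(z)$ be the unique vector at which $\alpha_0=z^q$, $\alpha_1=z$ and $\alpha_2^q=(1+v)z$, and let $\kappa(z)=zc/v$. Both mappings are $\ftwo$-linear and injective. The two factors of the first term in the last line vanish at $\iota(z)$. So, for $z\neq0$ and $x\in\V$,
\[ \Tr^n_m\big(\kappa(z^{-(q+1)})\,B_G(\iota(z),x)\big)=\Big(\frac{\alpha_1(x)}{z}\Big)^q+\frac{\alpha_1(x)}{z}, \]
which has absolute trace 0. Hence $(\iota,\kappa)$ is a Gold block, and $\pi_G$ maps its support onto $\K c$.

We obtain one block for each of the $(2^n-1)/(2^m-1)$ subspaces $\K c$. Their supports pairwise intersect in $0$, because their images under $\pi_G$ do. By counting, they form a spread.
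\end{proof}

\subsection{The Case of Dimension Fifteen}
\begin{lemma}\label{lem:15}
Let $\tau=\Tr^{15}_3$. For all $\alpha,\gamma\in\F_{2^{15}}^*$, there is a $b\in\F_{2^{15}}^*$ with $\tau(\alpha b)=\tau(\gamma b^{-3})=0$.
\end{lemma}
\begin{proof}
Let $I$ consist of $0$ and of the integers $2^i+2^j+2^k$ with $0\leq i,j,k<15$ and $(i,j,k)\equiv(0,1,2)\pmod3$. Since $\tau^7=\tau\cdot\tau^2\cdot\tau^4$, the indicator function of the set of solutions is
\[ \big(1+\tau(\alpha b)^7\big)\big(1+\tau(\gamma b^{-3})^7\big)=\sum_{f,e\in I}\alpha^f\gamma^e\,b^{f-3e}. \]
Let $p=1+2^5+2^{10}$, and note that $p,16p\in I$. We show that $(f,e)=(16p,p)$ is the only pair in $I^2$ with $f-3e\equiv13p\pmod{2^{15}-1}$. The character $b\mapsto b^{13p}$ then has a non-zero coefficient, so the indicator function is not zero.

Let $(f,e)$ be such a pair, and let $f_j,e_j$ with $j\in\mathbb{Z}/3\mathbb{Z}$ be the digits of $f,e$ in base 32. They are at most 28, because $\wt(f),\wt(e)\leq3$. Put $g_j=13+3e_j-f_j$. By the congruence, the numbers $c_j=(g_j+32g_{j+1}+32^2g_{j+2})/(2^{15}-1)$ are integers. They satisfy
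\[ 13+3e_j+c_j=f_j+32c_{j+1}, \]
and $-15\leq g_j\leq97$ gives $0\leq c_j\leq3$.

If $c_{j+1}=3$ for some $j$, then $e_j\geq27$. This forces $e_j=28$ and $e_{j+1}=e_{j+2}=0$, hence $f_{j+1}=16$ and $f_{j+2}=13$, contradicting $\wt(f)\leq3$. So all $c_j$ are at most 2, and the possibilities with $\wt(e_j)\leq1$ are as follows.
\[
\begin{array}{c|cccccc}
e_j&0&1&2&4&8&16\\\hline
f_j&13,14,15&16,17,18&19,20,21&25,26,27&5,6,7&29,30,31
\end{array}
\]
In this table, $\wt(e_j)+\wt(f_j)\geq3$ unless $(e_j,f_j)=(1,16)$. In particular, $\wt(e_j)+\wt(f_j)\geq2$ in all cases, and equality holds for each $j$ since $\wt(e)+\wt(f)\leq6$. Thus no $e_j$ is zero. Then $\wt(e_j)=1$ for all $j$, and so $(e_j,f_j)=(1,16)$ for all $j$.
\end{proof}

\subsection{The Result for All Families}
\begin{theorem}\label{thm:families}
There is an absolute constant $\varepsilon>0$ with the following property. Let $n>5$ be odd, and let $G$ be an APN function in dimension $n$ from one of the families \textup{(F1)--(F7)}. Then:
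\begin{enumerate}
\item $G$ is not 0-extendable.
\item Every quadratic APN extension $T$ of $G$ satisfies $\Lin(T)\leq2^{(1-\varepsilon)n+3}$. For \textup{(F4)}, and for \textup{(F1)} with $3\mid n$, we have $\Lin(T)\leq2^{5n/6+1}$.
\end{enumerate}
\end{theorem}
\begin{proof}
In (F2), we have $d(G,x^3)\leq1$. In (F3), the values of $G(x)+x^3$ lie in the two-dimensional space $\{a^{-1}(y+y^2)\mid y\in\F_8\}$, so $d(G,x^3)\leq2$.

For (F1) and (F2), the first statement is due to Beierle and Carlet \cite[Theorems~1 and~2, Remark~1]{BC}. For (F4)--(F7), it follows from Theorem~\ref{thm:spread} with $H=G$, by Lemma~\ref{lem:homogeneous} and Proposition~\ref{prop:LZLQ}. For (F3), we distinguish three cases.

\paragraph{Case $n\geq21$.} The function $H=x^3$ is homogeneous over $\F_{2^m}$ with $m=n/3\geq7$. As $2\leq(m-3)/2$, Theorem~\ref{thm:spread} applies.

\paragraph{Case $n=15$.} Suppose that $U=\{x\mid\Tr(\alpha x)=0\}$ is admissible, where $\alpha\neq0$. Take $b$ from Lemma~\ref{lem:15} with $\gamma=a^{-1}$. The mappings $\iota(z)=zb$ and $\kappa(z)=zb^{-3}$ on $\F_8$ form a Gold block of $H=x^3$. Its support lies in $U$, and $\kappa(\F_8)$ is orthogonal to $a^{-1}\F_8\supseteq W(G,H)$. In Lemma~\ref{lem:transfer}(2) we thus have $\dim C=3>2$, a contradiction.

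\paragraph{Case $n=9$.} These functions are among the 60 for which the statement was verified by computer in~\cite[Sec.~5.1]{BLP}.

\medskip
The second statement holds with $\varepsilon=1/(24M)$. For (F1)--(F3), apply Theorem~\ref{thm:gap}(1) with $m=n$ and $t=2$. For (F7), apply it with $m=n/3$ and $t=0$. For (F4)--(F6), apply Theorem~\ref{thm:gap}(2). The explicit bound is Theorem~\ref{thm:gap}(2) with $m=3$.
\end{proof}

\section{Open Problems}
Our obstructions need blocks, and an arbitrary quadratic APN function need not have any useful ones. So the general existence question from~\cite{BL,BLP} remains.

\begin{openproblem}
Decide whether some quadratic APN function in odd dimension $n\geq9$ has an admissible hyperplane.
\end{openproblem}

\begin{openproblem}
Find a small explicit value of $M$ in Proposition~\ref{prop:relation}. Do the admissible subspaces of Gold functions even have dimension $o(n)$?
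\end{openproblem}

\begin{openproblem}
Decide whether a Gold function in large dimension has any quadratic APN extension.
\end{openproblem}

\end{document}
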